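\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\catC}{\mathsf{C}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Tamb}{\mathsf{Tamb}}
\newcommand{\CRing}{\mathsf{CRing}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\EP}{\widetilde{E}\mathcal{P}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lemma}[theorem]{Lemma}
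\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Algebraically Closed Fields in Incomplete and Chromatic Equivariant Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schuchardt, Spitz and Wisdom classified the Nullstellensatzian Tambara functors for a finite group. We extend their classification to bi-incomplete Tambara functors, for every compatible pair and every profinite group. We then prove an equivariant chromatic Nullstellensatz, for every finite group, every $N_\infty$ operad and every assignment of heights to subgroups. Finally, we disprove a conjecture of Wisdom on clarified Tambara functors.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Hilbert's Nullstellensatz singles out the algebraically closed fields among commutative rings by a purely categorical property. Burklund, Schlank and Yuan \cite{BSY22} isolated this property, and proved that among $T(n)$-local $\mathbb{E}_\infty$-rings it singles out the Lubin--Tate theories $E_n(L)$ of algebraically closed fields $L$.

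\begin{definition}[\cite{BSY22}]
An object $x$ of a presentable $\infty$-category $\catC$ is \emph{Nullstellensatzian} if it is not terminal and every compact nonterminal object of $\catC_{x/}$ has a map to $x$.
\end{definition}

For a finite group $G$, Schuchardt, Spitz and Wisdom \cite{SSW25} proved that the Nullstellensatzian $G$-Tambara functors are those of the form $X\mapsto \Fun(X,\F)$ with $\F$ an algebraically closed field. They raised two further problems. The first is to treat the bi-incomplete Tambara functors of Blumberg and Hill \cite{BH21}, which have only some transfers and some norms. They observed that their examples stay Nullstellensatzian when norms are forgotten, and that a new example appears for coefficient systems. The second problem, which motivated their paper, is to find an equivariant version of the chromatic theorem of \cite{BSY22}. Since then Richter \cite{Ric26} has related their examples to Galois theory, and Balchin, Quigley and Spitz \cite{BQS26} have studied prime ideals of bi-incomplete Tambara functors. To our knowledge both problems have remained open. We address both here.

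Let $(\cO_a,\cO_m)$ be a compatible pair, prescribing transfers and norms respectively. Call a subgroup $H$ of a finite group $G$ \emph{norm-free} if there is no norm into $H$ from a proper subgroup, and \emph{basic} if in addition there is a transfer from $H$ to $G$. Definition~\ref{def:basic} extends these terms to closed subgroups of profinite groups.

\begin{letterthm}[cf. Theorem~\ref{thm:algebraic}]\label{thm:A}
Let $G$ be a profinite group and $(\cO_a,\cO_m)$ any compatible pair. An $(\cO_a,\cO_m)$-Tambara functor is Nullstellensatzian if and only if it is isomorphic to
\[ X\longmapsto \Fun(X^H,\F) \]
for a basic subgroup $H$ and an algebraically closed field $\F$. It determines $H$ up to conjugacy and $\F$ up to isomorphism.
\end{letterthm}

With all norms, only the trivial subgroup is basic, and for finite $G$ we recover the main theorem of \cite{SSW25}. For Green functors every closed subgroup is basic, and for coefficient systems only $G$ is.

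The answer for ring spectra has the same shape. Fix a prime $p$, a collection $\mathcal{S}$ of subgroups of a finite group $G$ closed under conjugation, and a conjugation-invariant function $h\colon\mathcal{S}\to\{0,1,2,\dots\}$. Localize genuine $G$-spectra at the maps $f$ such that $\Phi^Hf$ is a $T(h(H))$-equivalence for all $H\in\mathcal{S}$, and call the local objects \emph{$h$-local}.

\begin{letterthm}[cf. Corollary~\ref{cor:chromatic}]\label{thm:B}
Let $\cO$ be any $N_\infty$ operad for $G$. Among $\cO$-algebras whose underlying $G$-spectrum is $h$-local, the Nullstellensatzian objects are exactly
\[ \Coind_H^G\big(\EP_H\otimes E_{h(H)}(L)\big), \]
where $H\in\mathcal{S}$ is norm-free and $L$ is an algebraically closed field, of characteristic $p$ if $h(H)>0$ and of characteristic $0$ otherwise.
\end{letterthm}

For example, the Nullstellensatzian $T(n)$-local $G$-$\mathbb{E}_\infty$-rings with all norms are the function spectra $F(G_+,E_n(L))$. With no norms there is one family for each conjugacy class of subgroups. Chromatic localizations often fail to preserve $\cO$-algebras \cite{Hil19,HJS26}, but Theorem~\ref{thm:B} requires no compatibility between $h$ and $\cO$. We deduce it from Theorem~\ref{thm:spectral}, which reduces the equivariant problem to the nonequivariant one for a larger class of localizations, including the identity.

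One can also try to exclude coinduced objects by working with Wisdom's \emph{clarified} Tambara functors \cite{Wis25}. He conjectured that certain field-like Tambara functors are Nullstellensatzian in that category, among them the constant functor $\underline{\mathbb{C}}$ (see also \cite[\S5]{SSW25}). The conjecture fails for every nontrivial group.

\begin{letterthm}[cf. Theorem~\ref{thm:clarified}]
If $G$ is a nontrivial finite group, then no Nullstellensatzian clarified $G$-Tambara functor is field-like.
\end{letterthm}

The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} have three steps. We choose a minimal subgroup at which a given object is nonzero and map to an object concentrated there. We use the Nullstellensatzian property to lift idempotents along this map. Finally, we show that algebras containing these idempotents are equivalent to nonequivariant ones. Minimal subgroups are a classical tool for Green functors \cite{Lew80,The88}. The idea of forcing idempotents by a compact algebra is taken from \cite{SSW25}. The last step extends the invariance of algebra categories under coinduction \cite{SSW25,Wis25}, and for spectra it uses \cite{BDS15}. The chromatic input is the theorem of \cite{BSY22}, which we use without reproving it.

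Our results on spectra are limited to finite groups and genuine $G$-spectra. We also do not classify the Nullstellensatzian clarified Tambara functors.

\subsection{Contents}
Sections 2 and 3 set up bi-incomplete Tambara functors and equivariant ring spectra. Section 4 contains the compactness arguments and identifies the algebras over our candidate objects. Section 5 proves the three theorems.

\subsection{Notation and Terminology}
Rings are commutative, and $\Idem(A)$ is the set of idempotents of $A$. We write $*=G/G$, and $G_x$ for the stabilizer of $x$. A \emph{proper transfer} is an element transferred from a proper subgroup. In every category of algebras below the terminal object is $0$, and any object receiving a map from $0$ is $0$. We use Hilbert's Nullstellensatz in the form that the Nullstellensatzian rings are the algebraically closed fields.

\section{Primer on Bi-incomplete Tambara Functors}

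Let $G$ be a profinite group and $\Set^G$ the category of finite continuous $G$-sets. The definitions below are those of \cite{BH18,BH21}. They are given there for finite groups, and carry over because the action on any finite diagram in $\Set^G$ factors through a finite quotient.

An \emph{indexing category} is a wide subcategory of $\Set^G$ which is stable under pullback and has the finite coproducts of $\Set^G$. In particular, it contains all injections and fold maps. A pair $(\cO_a,\cO_m)$ of indexing categories is \emph{compatible} if, for each $f\colon X\to Y$ in $\cO_m$, the dependent product $\Pi_f$ carries maps $Z\to X$ in $\cO_a$ to maps in $\cO_a$. The bispans
\[ X\leftarrow\bullet\xrightarrow{\ \cO_m\ }\bullet\xrightarrow{\ \cO_a\ }Y \]
then form a category. An \emph{$(\cO_a,\cO_m)$-Tambara functor} is a product-preserving functor $k$ from this category to sets such that each semiring $k(X)$ is a ring.

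Thus $k$ has restrictions $R_f$ for all $f$, transfers $T_f$ for $f\in\cO_a$, and norms $N_f$ for $f\in\cO_m$. Restrictions are ring maps. Transfers and norms commute with base change, and along fold maps they are sums and products. The \emph{exponential relation} rewrites $N_fT_g$ as a transfer along $\Pi_fg$ of a norm of a restriction. It gives Frobenius reciprocity, $T_f(a\cdot R_fb)=T_f(a)\cdot b$. It also gives $N_f(0)=0$ for surjective $f$, since then $\Pi_f\varnothing=\varnothing$. We always have $N_f(1)=1$.

We fix a compatible pair and write $\Tamb$ for the resulting category. It is a multi-sorted variety, so it is presentable, and limits and filtered colimits are computed levelwise \cite{AR94}. Call a $G$-set $X$ \emph{admissible} if $X\to *$ lies in $\cO_a$, and an open subgroup $U$ \emph{admissible} if $G/U$ is.

\begin{lemma}\label{lem:indexing}
We have $\cO_m\subseteq\cO_a$. Every map out of an admissible $G$-set lies in $\cO_a$. Admissible open subgroups are closed under finite intersections.
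\end{lemma}
\begin{proof}
For $f\colon X\to Y$ in $\cO_m$, the $G$-set $\Pi_f(X\amalg X)$ consists of the pairs $(y,S)$ with $S\subseteq f^{-1}(y)$, and its map to $Y$ lies in $\cO_a$. The map $f$ factors through it by the injection $x\mapsto(f(x),\{x\})$. If $X$ is admissible, any map $X\to Y$ factors as the graph $X\hookrightarrow X\times Y$ followed by a pullback of $X\to *$. For the last claim use $G/(U\cap V)\hookrightarrow G/U\times G/V\to G/U\to *$.
\end{proof}

\begin{lemma}\label{lem:norm-additive}
Suppose $G$ is finite, $\cO_a=\Set^G$, and $G/J\to G/K$ lies in $\cO_m$. Then
\[ \nm_J^K\colon k(G/J)\longrightarrow k(G/K)/(\text{proper transfers}) \]
is a ring map which kills proper transfers.
\end{lemma}
\begin{proof}
By the exponential relation, the norm of a transfer indexed by a $J$-set $S$ is a transfer indexed by the $K$-set $\Map^J(K,S)$. Modulo proper transfers only the $K$-fixed points contribute, and these are the constant maps with value in $S^J$. Take for $S$ two fixed points, or a nontrivial orbit.
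\end{proof}

\subsection{Basic Subgroups}

\begin{definition}\label{def:basic}
A closed subgroup $H\le G$ is \emph{transferable} if it is an intersection of admissible open subgroups. It is \emph{norm-free} if $f^{-1}(Y^H)=X^H$ for every $f\colon X\to Y$ in $\cO_m$. It is \emph{basic} if it is both.
\end{definition}

If $H$ is transferable, then by Lemma~\ref{lem:indexing} and compactness the admissible open subgroups containing $H$ are cofinal among all open subgroups containing $H$. So an open subgroup is transferable exactly when it is admissible. By pulling back along maps $G/H\to Y$, we see that an open subgroup $H$ is norm-free exactly when no projection $G/K\to G/H$ with $K<H$ lies in $\cO_m$. This agrees with the terminology of the introduction.

\begin{lemma}
For a norm-free $H$ and a ring $A$, the rings $(I_HA)(X):=\Fun(X^H,A)$ form a Tambara functor. Restriction is precomposition, and transfers and norms are sums and products over the fibers of $X^H\to Y^H$.
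\end{lemma}
\begin{proof}
The functor $(-)^H$ preserves coproducts and pullbacks. For $f\colon X\to Y$ in $\cO_m$ and $y\in Y^H$, the group $H$ acts trivially on $f^{-1}(y)$. So a section of $Z\to X$ over $f^{-1}(y)$ is $H$-fixed exactly when it lands in $Z^H$, which says that $(\Pi_fZ)^H=\Pi_{f^H}(Z^H)$. Hence $(-)^H$ induces a product-preserving functor to bispans of finite sets. We compose it with $S\mapsto\Fun(S,A)$.
\end{proof}

For $x\in X^H$, let $\delta_x\in (I_H\Z)(X)$ be the indicator function of $x$. We use the same symbol for its image in any algebra over $I_H\Z$.

\section{Recollections on Equivariant Ring Spectra}

Whenever spectra are discussed, $G$ is finite. We write $\Sp^G$ for the $\infty$-category of genuine $G$-spectra, and $\Phi^H\colon\Sp^G\to\Sp$ for geometric fixed points. The pointed $H$-space $\EP_H$ has $H$-fixed points $S^0$, and contractible fixed points for all proper subgroups. A $G$-spectrum \emph{vanishes below $H$} if its restriction to each proper subgroup of $H$ is zero.

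\subsection{Geometric Fixed Points}
We use the following standard facts; see \cite[\S\S5--6]{MNN17} and \cite{BDS15}.
\begin{enumerate}
\item[(G1)] The functors $\Phi^H$ are symmetric monoidal, preserve colimits, and are jointly conservative. The map $\pi_0^HX\to\pi_0\Phi^HX$ kills proper transfers. If $X$ vanishes below $H$, then $\res_HX\simeq\EP_H\otimes\res_HX$ and $X^H\simeq\Phi^HX$.
\item[(G2)] The right adjoint of $\Phi^H$ is $I_HY:=\Coind_H^G(\EP_H\otimes Y)$. It induces a symmetric monoidal equivalence from $\Sp$ to $I_H\Sph$-modules, and hence $\CAlg(\Sp)\simeq\CAlg(\Sp^G)_{I_H\Sph/}$.
\item[(G3)] We have $\pi_*^KI_HY=\Fun((G/K)^H,\pi_*Y)$. In particular $I_HY$ vanishes below $H$. The counit $\Phi^HI_HY\to Y$ is evaluation at $eH$, and $\Phi^KI_HY=0$ unless $K$ is conjugate to $H$.
\end{enumerate}

\subsection{$N_\infty$ Algebras}
Fix an $N_\infty$ operad $\cO$ \cite{BH15}. For $\Gamma\le G\times\Sigma_n$, the space $\cO(n)^\Gamma$ is contractible if $\Gamma$ is the graph of a map $K\to\Sigma_n$ classifying an $\cO$-admissible $K$-set, and is empty otherwise. The $\cO$-admissible sets form an indexing category $\cO_m$, which we pair with $\cO_a=\Set^G$. So $H$ is norm-free exactly when every $\cO$-admissible $H$-set is trivial.

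Let $\Alg_\cO$ be the $\infty$-category of $\cO$-algebras in $G$-spectra. We use the following facts; see \cite[Appendix A]{BH15} and \cite[\S7]{PS18} for the first two, and \cite[\S4]{BH18} for the third.
\begin{enumerate}
\item[(N1)] $\Alg_\cO$ is presentable. The forgetful functor to $\Sp^G$ is conservative and preserves limits and sifted colimits. Its left adjoint is given on cofibrant objects by $\mathbb{P}_\cO X=\bigvee_n\cO(n)_+\wedge_{\Sigma_n}X^{\wedge n}$.
\item[(N2)] The fixed suboperad $\cO^G\subseteq\cO$ is an $E_\infty$ operad with trivial action, and $\Alg_{\cO^G}\simeq\CAlg(\Sp^G)$.
\item[(N3)] For $R\in\Alg_\cO$, the rings $\pi_0^HR$ form a $(\Set^G,\cO_m)$-Tambara functor.
\end{enumerate}
It follows that the forgetful functor $\mathcal{U}\colon\Alg_\cO\to\CAlg(\Sp^G)$ is conservative, preserves limits and sifted colimits, and has a left adjoint $\mathcal{F}$.

\subsection{Localizations}
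Call a spectrum \emph{tame} if it has the form $V\otimes\Lambda$, with $V$ finite and $\Lambda$ a smashing localization of $\Sph$. Up to Bousfield equivalence this includes $0$, $\Sph$, $\Sph/p$, $T(0)=\mathbb{Q}$, and all $T(n)$ and $K(n)$. For the last two, take $V$ of type $n$ and $\Lambda=L_n^f\Sph$ or $L_n\Sph$.

Fix a tame spectrum $\Theta_H$ for each $H\le G$, depending only on the conjugacy class of $H$. A $G$-spectrum $Z$ is \emph{$\Theta$-acyclic} if $\Theta_H\otimes\Phi^HZ=0$ for all $H$. A $G$-spectrum is \emph{$\Theta$-local} if it receives no nonzero map from a $\Theta$-acyclic one.

Let $\Alg_\cO^\Theta\subseteq\Alg_\cO$ be the full subcategory of algebras with $\Theta$-local underlying $G$-spectrum. The acyclic objects are generated by a set of objects $Z$, and $\Alg_\cO^\Theta$ is the localization of $\Alg_\cO$ at the maps $\mathbb{P}_\cO0\to\mathbb{P}_\cO Z$. So it is presentable and closed under limits. We do not assume that this localization agrees with $\Theta$-localization on underlying $G$-spectra.

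\begin{lemma}\label{lem:local}
If $X$ is $\Theta$-local and vanishes below $H$, then $X^H$ is $\Theta_H$-local. A spectrum $Y$ is $\Theta_H$-local if and only if $I_HY$ is $\Theta$-local.
\end{lemma}
\begin{proof}
If $Z$ is $\Theta_H$-acyclic, then $I_HZ$ is $\Theta$-acyclic by (G3). Since induction and coinduction agree,
\[ [Z,X^H]=[\EP_H\otimes Z,\res_HX]^H=[I_HZ,X]^G=0. \]
This proves the first claim. As $Y$ is a retract of $(I_HY)^H$, it also shows that $Y$ is local if $I_HY$ is. The converse follows from the adjunction $\Phi^H\dashv I_H$.
\end{proof}

\section{Compactness and Concentrated Algebras}

We will use the Nullstellensatzian property only through the next lemma.

\begin{lemma}\label{lem:solve}
Let $\catC$ be a presentable $\infty$-category in which every map out of the terminal object is an equivalence, and let $k\in\catC$ be Nullstellensatzian. Let $Q$ be a functor from $\catC_{k/}$ to spaces which preserves limits and filtered colimits. If $Q(B)\ne\varnothing$ for some nonterminal $B$, then $Q(k)\neq\varnothing$.
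\end{lemma}
\begin{proof}
By \cite[Proposition 5.5.2.7]{Lur09}, $Q$ is corepresented by an object $C$, which is compact. Since $C$ maps to $B$, it is not terminal. So it maps to $k$.
\end{proof}

For Tambara functors, we may take $Q$ to be the solution set of finitely many equations in finitely many unknowns, with coefficients in $k$. \emph{Such a system is therefore solvable in $k$ as soon as it is solvable in a nonzero $k$-algebra.}

\subsection{Idempotents of Local Ring Spectra}
The unit of a local category of spectra need not be compact, so we cannot solve arbitrary equations there. We can still solve for idempotents.

\begin{proposition}\label{prop:idem}
Let $\Theta=V\otimes\Lambda$ be tame. The functor $A\mapsto\Idem(\pi_0A)$, from $\CAlg(\Sp_\Theta)$ to spaces, preserves limits and filtered colimits.
\end{proposition}
\begin{proof}
Since $\Sph\times\Sph$ is \'etale over $\Sph$, this functor is $\Map_{\CAlg(\Sp)}(\Sph\times\Sph,-)$ by \cite[\S7.5]{Lur17}. So it preserves limits.

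Every $\Theta$-local spectrum is a $\Lambda$-module, and hence is zero if its tensor product with $V$ is zero. Put $M=V\otimes V^\vee$, so that $\pi_0(M\otimes A)$ is the endomorphism ring of the $A$-module $V\otimes A$. We claim that the unit map gives a bijection
\[ \Idem(\pi_0A)\cong\big\{u\in\Idem\pi_0(M\otimes A)\ :\ u\otimes(1-u)=0\text{ in }\pi_0(M\otimes M\otimes A)\big\}. \]
This suffices. Indeed, for a filtered diagram, the cofiber of $\colim A_i\to L_\Theta\colim A_i$ is a $\Theta$-acyclic $\Lambda$-module, and so is killed by $V$. Thus the right side commutes with filtered colimits in $\CAlg(\Sp_\Theta)$.

If idempotents $e$ and $f$ have the same image, then the idempotent $c=(e-f)^2$ satisfies $V\otimes cA=0$. So $c=0$, and $e-f=(e-f)^3=0$.

Now let $u$ belong to the right side. It splits $V\otimes A$ as $X\oplus Y$, where $X$ is the image of $u$, both summands are dualizable, and $X\otimes_AY=0$. Let $A'$ and $A''$ be the Bousfield localizations of $A$ in $A$-modules with respect to $X$ and $Y$. Both are $\Theta$-local spectra, because $Z\otimes A$ is killed by $X$ and $Y$ whenever $Z$ is $\Theta$-acyclic.

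The dual $Y^\vee$ is a retract of $Y^\vee\otimes_AY\otimes_AY^\vee$, so it is $X$-acyclic. Hence $Y\otimes_AA'=\mathrm{Hom}_A(Y^\vee,A')=0$, and likewise $X\otimes_AA''=0$. It follows that $A\to A'\oplus A''$ becomes an equivalence after tensoring with $X$ and with $Y$. Its fiber is $\Theta$-local and killed by $V$, so the map is an equivalence. The projection onto $A'$ is then an idempotent of $\pi_0A$ which acts as $1$ on $X$ and as $0$ on $Y$. Its image is $u$.
\end{proof}

\subsection{Tambara Algebras over $I_H\Z$}

\begin{proposition}\label{prop:alg-equiv}
Let $G$ be profinite and $H$ basic. Then $I_H\colon\CRing\to\Tamb_{I_H\Z/}$ is an equivalence, with inverse $k\mapsto k(*)$.
\end{proposition}
\begin{proof}
Clearly $(I_HA)(*)=A$. Conversely, let $k$ be an algebra over $I_H\Z$. The elements $\delta_x$, for $x\in X^H$, are orthogonal idempotents of $k(X)$ with sum $1$. A map $f\colon X\to Y$ with $f(x)=y$ gives
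\[ \alpha_f\colon\delta_yk(Y)\to\delta_xk(X),\qquad r\mapsto\delta_xR_fr, \]
and these maps are compatible with composition.

We first show that $\alpha_f$ is bijective for $f\in\cO_a$. Since $T_f\delta_x=\delta_y$, Frobenius reciprocity gives $T_f\alpha_f(r)=r$. For surjectivity let $s\in\delta_xk(X)$, let $p_1,p_2\colon X\times_YX\to X$ be the projections, and let $\Delta$ be the diagonal. We have $R_{p_1}\delta_x\cdot R_{p_2}\delta_x=\delta_{(x,x)}=T_\Delta\delta_x$. So base change and Frobenius reciprocity give
\[ \alpha_f(\delta_yT_fs)=\delta_x\cdot T_{p_1}R_{p_2}s=T_{p_1}\big(T_\Delta\delta_x\cdot R_{p_2}s\big)=T_{p_1}T_\Delta(\delta_x s)=s. \]

Now let $x\in X^H$ be arbitrary, and choose an admissible open $U$ with $H\le U\le G_x$. The map $G/U\to X$ sending $eU$ to $x$ lies in $\cO_a$ by Lemma~\ref{lem:indexing}, and so does $G/U\to *$. By two-out-of-three, $\alpha\colon k(*)\to\delta_xk(X)$ is bijective. With $A=k(*)$ we therefore get ring isomorphisms
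\[ \theta_X\colon\Fun(X^H,A)\to k(X),\qquad\varphi\mapsto\sum_{x\in X^H}\delta_x\cdot R_{X\to *}\varphi(x). \]
They commute with restrictions, and with transfers by Frobenius reciprocity.

To treat norms, let $f\colon X\to Y$ lie in $\cO_m$ and let $y\in Y^H$. As $H$ is norm-free, some open $U\ge H$ fixes $y$ and every point of $f^{-1}(y)$. The pullback of $f$ along the corresponding map $j_y\colon G/U\to Y$ is a fold map. So $R_{j_y}N_f$ is given by the same product of restrictions in $I_HA$ and in $k$, whence $R_{j_y}\theta N_f=R_{j_y}N_f\theta$. The maps $R_{j_y}$ are jointly injective on $k(Y)\cong\Fun(Y^H,A)$, so $\theta N_f=N_f\theta$. Thus $\theta$ is an isomorphism $I_HA\cong k$ under $I_H\Z$, natural in $k$.
\end{proof}

\subsection{$N_\infty$ Algebras over $I_H\Sph$}

\begin{proposition}\label{prop:sp-equiv}
Let $H$ be norm-free. Then $I_H$ lifts to a functor $\CAlg(\Sp)\to\Alg_\cO$ which is right adjoint to $\Phi^H$, and which induces an equivalence $\CAlg(\Sp)\simeq(\Alg_\cO)_{I_H\Sph/}$.
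\end{proposition}
\begin{proof}
We first show that $\Phi^H$ inverts the unit $\eta_C\colon C\to\mathcal{UF}C$ for every $C\in\CAlg(\Sp^G)$. Both sides commute with sifted colimits, so we may assume that $C$ is free. Then $\eta_C$ is the map $\mathbb{P}_{\cO^G}X\to\mathbb{P}_\cO X$. By (N1) it is enough to see that
\[ \EP_H\wedge\cO^G(n)_+\longrightarrow\EP_H\wedge\cO(n)_+ \]
is an $(H\times\Sigma_n)$-equivalence. Let $\Gamma\le H\times\Sigma_n$. If $\Gamma$ does not surject onto $H$, both sides have contractible $\Gamma$-fixed points. If $\Gamma=H\times1$, the $\Gamma$-fixed points of $\cO^G(n)$ and $\cO(n)$ are both contractible. In the remaining cases they are both empty, because $H$ is norm-free.

If $C$ is an $I_H\Sph$-algebra, then so is $\mathcal{UF}C$. Both then have $\Phi^K=0$ for $K$ not conjugate to $H$, so $\eta_C$ is an equivalence. Therefore $\mathcal{F}I_H$ is a lift of $I_H$, and we denote it by $I_H$ again. Moreover the induced adjunction
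\[ \CAlg(\Sp^G)_{I_H\Sph/}\rightleftarrows(\Alg_\cO)_{I_H\Sph/} \]
has invertible unit and conservative right adjoint, so it is an equivalence. Combine this with (G2).

It remains to show that the natural map
\[ \Map_{\Alg_\cO}(R,I_HA)\longrightarrow\Map_{\CAlg(\Sp^G)}(\mathcal{U}R,I_HA)\simeq\Map_{\CAlg(\Sp)}(\Phi^HR,A) \]
is an equivalence. Both sides take sifted colimits in $R$ to limits, so we may assume that $R=\mathcal{F}C$. Precomposition with $\eta_C$ is an equivalence on the target, since $\Phi^H\eta_C$ is invertible. The composite is the equivalence given by $\mathcal{F}\dashv\mathcal{U}$.
\end{proof}

\begin{corollary}\label{cor:finitary}
Let $H$ be norm-free and $R\in\Alg_\cO^\Theta$. Suppose an idempotent $\varepsilon\in\pi_0^GR$ maps to $1$ in $\pi_0\Phi^HR$, and that $\varepsilon R$ vanishes below $H$. Then $B\mapsto\Idem(\pi_0\Phi^HB)$ preserves limits and filtered colimits on $(\Alg_\cO^\Theta)_{R/}$.
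\end{corollary}
\begin{proof}
For $B$ under $R$ we have $\Phi^HB\simeq\Phi^H(\varepsilon B)\simeq(\varepsilon B)^H$. This is a natural retract of $B^H$, so it commutes with limits. It is $\Theta_H$-local by Lemma~\ref{lem:local}. By that lemma and Proposition~\ref{prop:sp-equiv}, the functor $L_{\Theta_H}\Phi^H\colon\Alg_\cO^\Theta\to\CAlg(\Sp_{\Theta_H})$ is left adjoint to $I_H$, so it preserves filtered colimits. Now apply Proposition~\ref{prop:idem}.
\end{proof}

\section{Classification of Nullstellensatzian Algebras}

\subsection{Bi-incomplete Tambara Functors}
Let $G$ be profinite. We start by showing that there are enough maps to the functors $I_H\F$.

\begin{proposition}\label{prop:points}
Every nonzero $k\in\Tamb$ has a map to $I_H\F$ for some basic $H$ and some algebraically closed field $\F$.
\end{proposition}
\begin{proof}
For a closed subgroup $H$ put $k_H=\colim_Uk(G/U)$, the colimit along restrictions over the open subgroups $U\ge H$. This ring is nonzero exactly when all these $k(G/U)$ are. For $r\in k(X)$ and $x\in X^H$, restriction along $G/G_x\to X$ defines a germ $r_x\in k_H$.

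Consider the transferable subgroups $H$ with $k_H\ne0$. The group $G$ is one of them. They are closed under intersections of chains, since by compactness an open subgroup containing the intersection contains a member of the chain. By Zorn's lemma there is a minimal one, $H$.

Let $f\colon X\to Y$ lie in $\cO_a$ and let $y\in Y^H$. For $U$ admissible with $H\le U\le G_y$, the pullback of $f$ along $G/U\to Y$ is the sum of the projections
\begin{equation}\label{eq:orbits}
G/(U\cap G_x)\longrightarrow G/U
\end{equation}
over representatives $x$ of the $U$-orbits in $f^{-1}(y)$. These projections lie in $\cO_a$, so $U\cap G_x$ is admissible for every $x\in f^{-1}(y)$. Letting $U$ shrink, we see that $H\cap G_x$ is transferable. If $x\notin X^H$, minimality gives $k_{H\cap G_x}=0$, and so $k(G/(U\cap G_x))=0$ for all small enough $U$. Choose $U$ so small that this holds for every $x\in f^{-1}(y)\setminus X^H$, and that $U$ fixes every point of $f^{-1}(y)\cap X^H$. Base change then gives
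\[ (T_fr)_y=\sum_{x\in f^{-1}(y)\cap X^H}r_x. \]

Suppose now that $f\in\cO_m\subseteq\cO_a$. If some $x\in f^{-1}(y)$ were not $H$-fixed, the norm along \eqref{eq:orbits} would have the zero ring as its source. We would get $1=N(1)=N(0)=0$ in $k(G/U)$, contradicting $k_H\neq0$. So $H$ is norm-free, and base change gives $(N_fr)_y=\prod_{x\in f^{-1}(y)}r_x$.

Hence $H$ is basic and $r\mapsto(x\mapsto r_x)$ is a morphism $k\to I_H(k_H)$. Finally, the nonzero ring $k_H$ maps to an algebraically closed field.
\end{proof}

\begin{theorem}\label{thm:algebraic}
An object of $\Tamb$ is Nullstellensatzian if and only if it is isomorphic to $I_H\F$ with $H$ basic and $\F$ an algebraically closed field. Two such objects $I_H\F$ and $I_K\F'$ are isomorphic if and only if $H$ is conjugate to $K$ and $\F\cong\F'$.
\end{theorem}
\begin{proof}
For $H$ basic, Proposition~\ref{prop:alg-equiv} gives $\Tamb_{I_HA/}\simeq\CRing_{A/}$. So $I_HA$ is Nullstellensatzian exactly when $A$ is an algebraically closed field. By the same proposition, it remains to show that a Nullstellensatzian $k$ receives a map from some $I_H\Z$.

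Choose $\gamma\colon k\to I_H\F$ as in Proposition~\ref{prop:points}. If $\gamma(r)=0$, the equation $r=0$ holds in a nonzero $k$-algebra, and so holds in $k$ by Lemma~\ref{lem:solve}. Thus $\gamma$ is injective.

Let $X$ be admissible and $n=|X^H|$. Consider the following system in unknowns $d_1,\dots,d_n$ at level $X$:
\[ d_i^2=d_i,\qquad d_id_j=0\quad(i\ne j),\qquad T_{X\to *}(d_i)=1. \]
The $\delta_x$ solve it in $I_H\F$, so it has a solution in $k$. The elements $\gamma(d_i)$ are $n$ nonzero orthogonal idempotents in $\Fun(X^H,\F)\cong\F^n$. They must be the $\delta_x$ in some order.

For arbitrary $X$ and $x\in X^H$, choose an admissible $U$ with $H\le U\le G_x$. Then $\delta_x$ is the transfer of $\delta_{eU}$ along $G/U\to X$. So every $\delta_x$ lies in the image of $\gamma$, and $I_H\Z\to I_H\F$ factors through $k$.

For uniqueness, note that $(I_H\F)(*)=\F$, and that $(I_H\F)(G/U)\ne0$ exactly when $U$ contains a conjugate of $H$. So if $I_H\F\cong I_K\F'$, then $\F\cong\F'$, and $H$ and $K$ have conjugate images in every finite quotient of $G$. By compactness they are conjugate. Conversely, translation by $g$ identifies $X^H$ with $X^{gHg^{-1}}$.
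\end{proof}

This tells us exactly when the answer of \cite{SSW25} persists.

\begin{corollary}
Let $G$ be finite. Every Nullstellensatzian $(\cO_a,\cO_m)$-Tambara functor has the form $X\mapsto\Fun(X,\F)$ if and only if $G/e\to *$ lies in $\cO_m$.
\end{corollary}
\begin{proof}
If this map lies in $\cO_m$, then so does each $G/e\to G/H$, and only $e$ is norm-free. Conversely, a minimal subgroup $H$ such that $G/H\to *$ lies in $\cO_m$ is basic.
\end{proof}

\subsection{Equivariant Ring Spectra}

\begin{theorem}\label{thm:spectral}
Let $G$ be finite, $\cO$ any $N_\infty$ operad, and $(\Theta_H)$ any conjugation-invariant family of tame spectra. An object of $\Alg_\cO^\Theta$ is Nullstellensatzian if and only if it is equivalent to $I_HA$, with $H$ norm-free and $A$ Nullstellensatzian in $\CAlg(\Sp_{\Theta_H})$.
\end{theorem}
\begin{proof}
Let $H$ be norm-free and $A$ be $\Theta_H$-local. Proposition~\ref{prop:sp-equiv} and Lemma~\ref{lem:local} give
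\[ (\Alg_\cO^\Theta)_{I_HA/}\simeq\CAlg(\Sp_{\Theta_H})_{A/}. \]
So $I_HA$ is Nullstellensatzian exactly when $A$ is. It remains to show that a Nullstellensatzian $R$ has this form.

Choose $H$ minimal with $\pi_0^HR\ne0$, and put $W=N_G(H)/H$. Then $R$ vanishes below $H$. The subgroup $H$ is norm-free, as a norm from a proper subgroup would give $1=0$ in $\pi_0^HR$. By Lemma~\ref{lem:local}, $R^H\simeq\Phi^HR$ is $\Theta_H$-local. So the unit of the adjunction in Proposition~\ref{prop:sp-equiv} makes $B_0:=I_H(R^H)$ a nonzero $R$-algebra in $\Alg_\cO^\Theta$.

\emph{Step 1: an idempotent at level $H$.} For $B$ under $R$ we have $\pi_0^HB=\pi_0\Phi^HB$. Put
\[ Q(B)=\Big\{d\in\Idem(\pi_0^HB)\ :\ d\cdot wd=0\text{ for }1\ne w\in W,\ \ \sum_{w\in W}wd=1\Big\}. \]
This is a finite limit of copies of the functor in Corollary~\ref{cor:finitary}, with $\varepsilon=1$. So it preserves limits and filtered colimits. The indicator function of the identity in $\pi_0^HB_0=\Fun(W,\pi_0^HR)$ belongs to $Q(B_0)$. Lemma~\ref{lem:solve} now gives an element $d\in Q(R)$.

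Put $t=\tr_H^Gd$. By the double coset formula, $\res^G_Jt$ is a sum of transfers from the subgroups $J\cap gHg^{-1}$. Since $R$ vanishes below $H$, only the terms with $gHg^{-1}\le J$ can be nonzero. For $J=H$ we get $\res^G_Ht=\sum_w wd=1$, and so $t^2=\tr_H^G(d\cdot\res^G_Ht)=t$. For other subgroups we get:
\begin{equation}\label{eq:t}
\text{if $J$ is not conjugate to $H$, then $\res^G_Jt$ is a sum of proper transfers.}
\end{equation}

We will prove that $t=1$. Suppose not, put $R'=(1-t)R$, and choose $K$ minimal with $\pi_0^KR'\ne0$. Since $\res^G_Ht=1$, the subgroup $K$ is not conjugate to $H$.

\emph{Step 2: $K$ is norm-free.} Suppose that $J<K$ and that $K/J$ is $\cO$-admissible. As $R'$ vanishes below $K$, the projection $\pi_0^KR\to\pi_0^KR'$ kills proper transfers. By Lemma~\ref{lem:norm-additive}, the composite
\[ \nu\colon\pi_0^JR\xrightarrow{\ \nm_J^K\ }\pi_0^KR\longrightarrow\pi_0^KR' \]
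is a ring map which kills proper transfers. By minimality of $K$ we have $\res^G_Jt=1$, so $\nu(\res^G_Jt)=1\neq0$. Then \eqref{eq:t} shows that $J$ is conjugate to $H$. After conjugating $K$ we may assume that $J=H$.

The restriction of $K/H$ to $H$ is $\cO$-admissible, hence trivial. So $H$ is normal in $K$. Choose $1\ne v\in K/H\le W$. The norm $\nm_H^K$ is invariant under $v$, so for each $w\in W$,
\[ \nu(wd)=\nu(wd)\,\nu(vwd)=\nu(wd\cdot vwd)=0. \]
Summing over $w$ gives $\nu(1)=0$, which contradicts $\pi_0^KR'\ne0$.

\emph{Step 3: $t=1$.} By \eqref{eq:t}, the idempotent $\varepsilon=1-t$ maps to $1$ in $\pi_0\Phi^KR$. So Corollary~\ref{cor:finitary} applies to $K$ and $\varepsilon$. Let $Q'(B)$ be the equalizer of the two maps $0,1\colon *\to\Idem(\pi_0\Phi^KB)$. It preserves limits and filtered colimits, and it is nonempty exactly when $\Phi^KB=0$. By (G3), $Q'(B_0)\ne\varnothing$. Hence $\Phi^KR=0$ by Lemma~\ref{lem:solve}. But $\Phi^KR\simeq(R')^K\ne0$. This contradiction proves that $t=1$.

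\emph{Step 4: identification of $R$.} By \eqref{eq:t} we now have $\Phi^JR=0$ whenever $J$ is not conjugate to $H$. Put $A=dR^H$, a $\Theta_H$-local $\mathbb{E}_\infty$-ring. The projection $R^H\to A$ is adjoint to a map of $\cO$-algebras $R\to I_HA$. On $\pi_*\Phi^H$ this is the $W$-equivariant map
\[ \pi_*^HR\longrightarrow\Fun(W,d\,\pi_*^HR),\qquad a\longmapsto(w\mapsto d\cdot w^{-1}a). \]
It is bijective because the $wd$ are orthogonal idempotents with sum $1$. At subgroups not conjugate to $H$, the geometric fixed points of both sides vanish. So $R\simeq I_HA$.
\end{proof}

We now apply \cite[Theorems A and D]{BSY22}. These say that the Nullstellensatzian objects of $\CAlg(\Sp_{T(n)})$ are the $E_n(L)$ with $L$ algebraically closed, and that every nonzero object maps to one of them. Here $L$ has characteristic $p$ if $n>0$. For $n=0$ it has characteristic $0$, and $E_0(L)=L[u^{\pm1}]$ with $|u|=2$.

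\begin{corollary}\label{cor:chromatic}
Let $\mathcal{S}$ and $h$ be as in the introduction. The Nullstellensatzian $h$-local $\cO$-algebras are exactly the $I_HE_{h(H)}(L)$, with $H\in\mathcal{S}$ norm-free and $L$ algebraically closed. Every nonzero $h$-local $\cO$-algebra maps to one of these.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:spectral} with $\Theta_H$ Bousfield equivalent to $T(h(H))$ for $H\in\mathcal{S}$, and $\Theta_H=0$ otherwise. For the last claim, let $R\neq0$ and choose $H$ minimal with $\pi_0^HR\ne0$. As before, $H$ is norm-free and $\Phi^HR$ is nonzero and $\Theta_H$-local. So $H\in\mathcal{S}$ and there is a map $\Phi^HR\to E_{h(H)}(L)$. Take its adjoint.
\end{proof}

\subsection{Clarified Tambara Functors}
Let $G$ be finite, and consider Tambara functors with all transfers and norms. A $G$-ring is \emph{clarified} \cite{Wis25} if, for each proper subgroup $H$, the only $H$-fixed idempotent $d$ with $d\cdot gd=0$ for all $g\notin H$ is $d=0$. A Tambara functor $k$ is clarified if $k(G/e)$ is. These conditions are implications between finite systems of equations. So the clarified Tambara functors form a presentable category, closed under limits and filtered colimits \cite[Chapter 3]{AR94}, and Lemma~\ref{lem:solve} applies to it.

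A Tambara functor $k$ is \emph{field-like} if $0$ is its only proper ideal. In that case $0$ is the only proper $G$-invariant ideal of $k(G/e)$, by \cite[Theorem 4.32]{Nak12}.

\begin{theorem}\label{thm:clarified}
Let $k$ be Nullstellensatzian among clarified $G$-Tambara functors. Then $G$ acts freely on the set of prime ideals of $k(G/e)$. If $G\ne e$, then $k$ is not field-like.
\end{theorem}
\begin{proof}
Put $S=k(G/e)$, which is nonzero because $\nm_e^G$ preserves $0$ and $1$. We form the ring of polynomial functions on the complete bipartite graph with vertex set $G\amalg G$:
\[ B=\Big\{(f_{g,g'})\in\prod_{G\times G}S[s]\ :\ f_{g,g'}(0)\text{ depends only on }g,\ \ f_{g,g'}(1)\text{ depends only on }g'\Big\}. \]
Let $G$ act diagonally on the indices and on $S$, fixing $s$. Idempotents of $S[s]$ are constant and the graph is connected, so the inclusion of constants $S\to B$ is a bijection on idempotents. Hence $B$ is clarified. Evaluation at $G/e$ is left adjoint to the fixed-point construction \cite[\S2]{SSW25}, so the fixed-point Tambara functor of $B$ is a nonzero clarified $k$-algebra.

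Define $x,y\in B$ by $x_{e,g'}=1-s$ and $y_{g,e}=s$, with all other components zero. Then
\[ x\cdot gx=y\cdot gy=0\quad(g\ne e),\qquad\sum_{g\in G}g(x+y)=1. \]
By Lemma~\ref{lem:solve} these equations have a solution $x,y$ in $S$. Suppose a prime $\mathfrak{p}\subset S$ is fixed by some $g\ne e$. For each $a\in G$ we have $ax\cdot gax=0$, so $ax\in\mathfrak{p}$ or $gax\in\mathfrak{p}$. In both cases $ax\in\mathfrak{p}$, and likewise $ay\in\mathfrak{p}$. Then $1\in\mathfrak{p}$, which is absurd. So the action is free.

Suppose that $k$ is field-like, and let $\mathfrak{m}$ be a maximal ideal of $S$. The ideals $g\mathfrak{m}$ are distinct, and their intersection is invariant, hence zero. So $S\cong\prod_gS/g\mathfrak{m}$. The unit $d$ of one factor is a nonzero idempotent with $d\cdot gd=0$ for all $g\ne e$. Since $S$ is clarified, $G=e$.
\end{proof}

\end{document}
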